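# Thresholded Covariance Operator Estimation from Pointwise Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the moment bound of Al-Ghattas, Chen, Sanz-Alonso and Waniorek for thresholded estimation of sparse covariance operators. The proof uses one deterministic inequality, Bernstein's inequality at a single pair of points, and Gaussian concentration for the data-driven threshold. It needs no empirical process theory. We also show that the original statement fails for some nearly constant fields. Our bound holds for all fields, and it implies the original one wherever that one is true.

## 1. Introduction

This paper revisits the main theorem of [1], which bounds all moments of the operator norm error of a thresholded sample covariance for a Gaussian field with an $L^q$-sparse kernel.

The first contribution is a simpler proof. The argument in [1] controls the sample covariance function uniformly over the domain, using the product and multiplier process bounds of Mendelson [9] and Talagrand's majorizing measure theorem. It then splits the error into four terms, one of which requires truncated negative moments of the random threshold. The later paper [2] builds on that theorem, and the adaptive version in [3] also relies on generic chaining. We show that uniform control is unnecessary. Where the sampling error is below half the threshold, the thresholding error is dominated by a multiple of $|k|^q$. The remainder can be measured in Hilbert–Schmidt norm, whose moments involve only one pair of points at a time.

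This splitting comes from the theory of matrix thresholding begun by Bickel and Levina [5]. Cai and Zhou [7, Section 4] compare each entrywise error with the minimum of the true entry and the threshold, and treat exceptional entries through their second moments. Closest to our argument is that of Chen, Xu and Wu [8, proof of Theorem 2.3]. They bound wrongly retained entries in Frobenius norm, and control the noise on large entries by a union bound over rows. We put all large sampling errors into the Hilbert–Schmidt term. This removes the union bound, which is unavailable on a continuum, and allows the threshold to depend on the data. As in [1], we handle the threshold itself by Gaussian concentration.

The second contribution is a correction. The remainder term in [1, Theorem 2.2] can be too small when the expected supremum of the field is close to zero. We give a counterexample and determine when the original inequality holds. The small lengthscale rate of [1] is unaffected, and we recover it by a short argument.

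Section 2 states the results. Section 3 contains the entire proof of the main theorem. Sections 4 and 5 treat nearly constant fields and small lengthscales, and Section 6 concludes.

**Notation.** We write $a\lesssim b$ if $a\le Cb$ for a universal constant $C$, and $a\lesssim_p b$ if $C$ depends only on $p$. The symbol $\asymp$ means that $\lesssim$ holds in both directions. The constants $c,c_1,c_2$ are positive and universal, and $\|\cdot\|$ is the operator norm on $L^2(D)$. We set $h(s):=s\wedge s^2$ for $s\ge0$.

## 2. Main Results

### 2.1. Thresholded Estimation of Covariance Operators

We work in the setting of [1], on $D=[0,1]^d$.

**Assumption 2.1.** The real-valued fields $u,u_1,\dots,u_N$ on $D$ are i.i.d., centered, Gaussian and almost surely continuous. Their covariance function $k(x,x')=\mathbb E[u(x)u(x')]$ satisfies:

(i) $\sup_{x\in D}k(x,x)=1$;

(ii) $\sup_{x\in D}\int_D|k(x,x')|^q\,dx'\le R_q^q$ for some $q\in(0,1)$ and $R_q>0$.

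Let $\mathcal C$, $\widehat{\mathcal C}$ and $\widehat{\mathcal C}_t$ be the integral operators with kernels $k$,

$$
\widehat k(x,x'):=\frac1N\sum_{n=1}^Nu_n(x)u_n(x'),\qquad\text{and}\qquad \widehat k_t:=\widehat k\,\mathbf 1\{|\widehat k|\ge t\}.
$$

Write $m:=\mathbb E[\sup_Du]\ge0$ and $\widehat m:=\frac1N\sum_{n=1}^N\sup_Du_n$. The thresholds of [1] are

$$
\rho_N:=F(m),\qquad \widehat\rho_N:=F(\widehat m),\qquad\text{where}\quad F(s):=c_0\Big[\frac1N\vee\frac{s}{\sqrt N}\vee\frac{s^2}{N}\Big].
$$

**Theorem 2.2.** *Under Assumption 2.1, for all $N\ge1$, $1\le c_0\le\sqrt N$ and $p\ge1$,*

$$
\big[\mathbb E\|\widehat{\mathcal C}_{\widehat\rho_N}-\mathcal C\|^p\big]^{1/p}\lesssim_p R_q^q\rho_N^{1-q}+\frac1{\sqrt N}\,e^{-\frac cpN(\rho_N\wedge\rho_N^2)}.\tag{2.1}
$$

Under the same hypotheses, [1, Theorem 2.2] asserts that

$$
\big[\mathbb E\|\widehat{\mathcal C}_{\widehat\rho_N}-\mathcal C\|^p\big]^{1/p}\lesssim_p R_q^q\rho_N^{1-q}+\rho_N\,e^{-\frac cpN(\rho_N\wedge\rho_N^2)}.\tag{2.2}
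$$

Since $\rho_N\ge c_0m/\sqrt N$, inequality (2.1) implies (2.2) whenever $m\gtrsim1$, and it improves the second term by a factor of at least $c_0m$. The next result settles the comparison in all cases.

**Proposition 2.3.** *In the setting of Theorem 2.2, let $B$ denote the right-hand side of (2.2).*

(A) *If $\sqrt N\rho_N\ge1/100$, or if $q\ge1/2$, then (2.2) holds.*

(B) *If $\sqrt N\rho_N<1/100$, then $\mathbb E\|\widehat{\mathcal C}_{\widehat\rho_N}-\mathcal C\|\ge1/(5\sqrt N)$. Hence, in any such instance where (2.2) is valid with implied constant $K$, the right-hand side of (2.1) is at most $(1+5K)B$.*

(C) *For every $q<1/2$, inequality (2.2) is false for the constant field $u(x)\equiv g\sim\mathcal N(0,1)$ with $c_0=1$.*

Thus Theorem 2.2 yields (2.2), up to constants, in every case in which (2.2) is true.

### 2.2. Small Lengthscale Regime

The same proof gives the rate for the thresholded estimator in [1, Theorem 2.8]. It also shows that a deterministic threshold, which does not involve the supremum of the field, attains that rate.

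**Assumption 2.4.** The kernel is $k(x,x')=k_1(|x-x'|/\lambda)$. The profile $k_1$ does not depend on $\lambda$, is positive, and decreases from $1$ to $0$. Moreover, $J_q:=\int_{\mathbb R^d}k_1(|w|)^q\,dw<\infty$.

We define $J_1$ in the same way, so that $0<J_1\le J_q$.

**Corollary 2.5.** *Suppose that Assumptions 2.1 and 2.4 hold, and set $L:=\log(\lambda^{-d})$. There are a universal $c_*\ge1$ and a number $\lambda_0=\lambda_0(k_1,d)>0$ with the following property. If $\lambda<\lambda_0$, $c_0\ge c_*$ and $N\ge c_0^2L$, then each of the thresholds $\tau=c_0\widehat m/\sqrt N$ and $\tau=c_0\sqrt{L/N}$ satisfies*

$$
\frac{\mathbb E\|\widehat{\mathcal C}_\tau-\mathcal C\|}{\|\mathcal C\|}\lesssim\frac{J_q}{J_1}\Big(\frac{c_0^2L}{N}\Big)^{\frac{1-q}2}.
$$

## 3. Thresholded Estimation of Covariance Operators

Put $\Delta:=\widehat k-k$ and $Z:=\sqrt N(\widehat m-m)$. We use two textbook inequalities.

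*Bernstein's inequality* [10, Lemma 2.7.7 and Corollary 2.8.3]. For each fixed pair $(x,x')$, the variables $u_n(x)u_n(x')$ are i.i.d. products of two centered Gaussians of variance at most one. Their sub-exponential norms are therefore bounded by a universal constant, and

$$
\mathbb P\big[|\Delta(x,x')|\ge s\big]\le2e^{-c_1Nh(s)},\qquad s\ge0.\tag{3.1}
$$

*Gaussian concentration* ([4, Theorem 2.1.1], [6, Theorem 5.8]). Let $G$ be a centered, almost surely continuous Gaussian process on a compact metric space, with variances at most one. Then $\mathbb E\sup G<\infty$ and $\mathbb P[|\sup G-\mathbb E\sup G|\ge s]\le2e^{-s^2/2}$. The process $N^{-1/2}\sum_nu_n(x_n)$ on $D^N$ has supremum $\sqrt N\,\widehat m$, so

$$
\mathbb P\big[|Z|\ge s\big]\le2e^{-s^2/2},\qquad s\ge0.\tag{3.2}
$$

### 3.1. Bounds for an Arbitrary Threshold

**Lemma 3.1.** *Almost surely, for all $t\ge0$,*

$$
\|\widehat{\mathcal C}_t-\mathcal C\|\le2R_q^qt^{1-q}+3\,\big\|\Delta\,\mathbf 1\{|\Delta|>t/2\}\big\|_{L^2(D\times D)}.
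$$

*Proof.* Let $E:=|\widehat k_t-k|$. Where $|\widehat k|\ge t$ we have $E=|\Delta|$, and elsewhere $E=|k|\le t+|\Delta|$. So $E\le t+|\Delta|$ everywhere.

If $|\Delta|>t/2$, this gives $E\le3|\Delta|$. If $|\Delta|\le t/2$, it gives $E\le2t$. In the latter case we also have $E\le|k|$, because $|\widehat k|\ge t$ forces $|k|\ge t/2\ge|\Delta|$. Therefore

$$
E\le2t^{1-q}|k|^q+3|\Delta|\,\mathbf 1\{|\Delta|>t/2\}.
$$

Take unit vectors $\varphi,\psi\in L^2(D)$ and integrate this inequality against $|\varphi(x)\psi(x')|$. For the first term, use $|\varphi(x)\psi(x')|\le\frac12(\varphi(x)^2+\psi(x')^2)$, the symmetry of $k$, and Assumption 2.1(ii). For the second, use Cauchy–Schwarz. This bounds $|\langle\varphi,(\widehat{\mathcal C}_t-\mathcal C)\psi\rangle|$ by the claimed quantity. ∎

**Proposition 3.2.** *Let $\tau\ge0$ be a random variable, possibly dependent on the data. For all $t>0$ and $p\ge1$,*

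$$
\big[\mathbb E\|\widehat{\mathcal C}_\tau-\mathcal C\|^p\big]^{1/p}\lesssim_pR_q^q\big[\mathbb E\tau^p\big]^{\frac{1-q}p}+\frac1{\sqrt N}\Big(e^{-c_1Nh(t/2)}+\mathbb P[\tau<t]\Big)^{\frac1{4p}}.
$$

*Proof.* Apply Lemma 3.1 at the threshold $\tau$. Jensen's inequality gives $\mathbb E\tau^{p(1-q)}\le[\mathbb E\tau^p]^{1-q}$, which accounts for the first term.

Let $H:=\|\Delta\,\mathbf 1\{|\Delta|>\tau/2\}\|_{L^2(D\times D)}$. Since $D\times D$ has volume one, Jensen, Tonelli and Cauchy–Schwarz give

$$
(\mathbb EH^p)^2\le\mathbb EH^{2p}\le\iint\mathbb E\big[|\Delta|^{2p}\mathbf 1\{|\Delta|>\tau/2\}\big]\le\iint\big(\mathbb E|\Delta|^{4p}\big)^{1/2}\,\mathbb P\big[|\Delta|>\tau/2\big]^{1/2}.
$$

Fix $(x,x')$. By (3.1), $\mathbb P[\sqrt N|\Delta|\ge s]\le2e^{-c_1h(s)}$, so $\mathbb E|\Delta|^{4p}\lesssim_pN^{-2p}$. Also by (3.1),

$$
\mathbb P\big[|\Delta|>\tau/2\big]\le2e^{-c_1Nh(t/2)}+\mathbb P[\tau<t].
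$$

Insert these two bounds and take the $2p$-th root. ∎

### 3.2. Proof of Theorem 2.2

Let $M:=m\vee N^{-1/2}$. Since $F$ is constant on $[0,N^{-1/2}]$, we have $\rho_N=F(M)$. The definition of $F$ also shows that

$$
F(s')\le a^2F(s)\qquad\text{whenever }a\ge1\text{ and }|s'|\le as.\tag{3.3}
$$

First, $|\widehat m|\le(1+|Z|)M$, so (3.3) gives

$$
\widehat\rho_N\le(1+|Z|)^2\rho_N.\tag{3.4}
$$

By (3.2), it follows that $[\mathbb E\widehat\rho_N^{\,p}]^{1/p}\lesssim_p\rho_N$.

Second, if $\widehat m\ge m/2$, then (3.3) gives $\rho_N\le4\widehat\rho_N$. The condition $c_0\le\sqrt N$ implies $\rho_N\le M\vee M^2$, and hence $h(\rho_N)\le M^2\le m^2+1/N$. By (3.2),

$$
\mathbb P\big[\widehat\rho_N<\rho_N/4\big]\le\mathbb P[\widehat m<m/2]\le2e^{-Nm^2/8}\le3e^{-Nh(\rho_N)/8}.
$$

Now apply Proposition 3.2 with $\tau=\widehat\rho_N$ and $t=\rho_N/4$. Since $h(\rho_N/8)\ge h(\rho_N)/64$, we obtain (2.1) with $c=(c_1\wedge8)/256$. ∎

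## 4. Nearly Constant Fields

*Proof of Proposition 2.3.* We begin with (B), in which $m\le\sqrt N\rho_N<1/100$. Let $\bar u:=\int_Du$ and $\sigma^2:=\mathbb E\bar u^2=\iint k$. For each $x$, the centered Gaussian variable $u(x)-\bar u$ has standard deviation

$$
\sqrt{2\pi}\,\mathbb E(u(x)-\bar u)_+\le\sqrt{2\pi}\,\mathbb E\big[\sup_Du-\bar u\big]=\sqrt{2\pi}\,m.
$$

Assumption 2.1(i) then gives $\sigma\ge1-\sqrt{2\pi}\,m$, so $\sigma^2\ge0.95$.

Testing against the constant function, we have $\langle1,(\widehat{\mathcal C}-\mathcal C)1\rangle=\sigma^2W$ with $W\sim\chi^2_N/N-1$. Here $\mathbb EW^2=2/N$ and $\mathbb EW^4=12(N+4)/N^3\le60/N^2$. By Hölder's inequality,

$$
\mathbb E\|\widehat{\mathcal C}-\mathcal C\|\ge\sigma^2\,\mathbb E|W|\ge\sigma^2\frac{(\mathbb EW^2)^{3/2}}{(\mathbb EW^4)^{1/2}}\ge\frac1{3\sqrt N}.
$$

Thresholding changes the kernel by at most $\widehat\rho_N$, so $\|\widehat{\mathcal C}_{\widehat\rho_N}-\widehat{\mathcal C}\|\le\widehat\rho_N$. By (3.2), $\mathbb EZ^2\le4$, and so (3.4) gives $\mathbb E\widehat\rho_N\le9\rho_N<0.09/\sqrt N$. The lower bound in (B) follows from the triangle inequality. If (2.2) holds with constant $K$, this lower bound forces $N^{-1/2}\le5KB$, which proves the rest of (B).

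For (A), if $\sqrt N\rho_N\ge1/100$, then (2.1) implies (2.2) directly. Otherwise, suppose that $q\ge1/2$. Since $|k|\le1$, we have $R_q^q\ge\iint|k|^q\ge\sigma^2\ge0.95$. Since $\rho_N\ge1/N$, we have $\rho_N^{1-q}\ge N^{-1/2}$. The second term of (2.1) is therefore absorbed by the first.

For (C), the constant field has $m=0$, $R_q=1$ and $\rho_N=1/N$. Thus $B\le2N^{q-1}=o(N^{-1/2})$, whereas (B) applies for all $N>10^4$. ∎

The step of [1] that fails for this field is the uniform bound [1, Corollary 3.2], whose right-hand side vanishes when $m=0$.

## 5. Small Lengthscale Regime

*Proof of Corollary 2.5.* Throughout, $\lambda$ is small enough in terms of $k_1$ and $d$; in particular, $L\ge1$ and $\lambda^d\le J_1$. A change of variables shows that we may take $R_q^q=\lambda^dJ_q$. By monotone convergence,

$$
\|\mathcal C\|\ge\iint k=\lambda^d\int_{\mathbb R^d}k_1(|w|)\prod_{j=1}^d(1-\lambda|w_j|)_+\,dw\ge\tfrac12\lambda^dJ_1.
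$$

We next check that $m\asymp\sqrt L$. Sudakov's inequality [10, Theorem 7.4.1] states that $n$ centered jointly Gaussian variables whose pairwise differences have variance at least one have expected maximum $\gtrsim\sqrt{\log n}$. Choose $r$ with $k_1(r)\le1/2$. A grid in $D$ of spacing $r\lambda$ has at least $(r\lambda)^{-d}$ points, so $m\gtrsim\sqrt L$.

For the upper bound, cover $D$ by $\lceil1/\lambda\rceil^d$ subcubes of side $\lambda$. By stationarity and scaling, the supremum over each subcube has the same finite mean $m_1$, which does not depend on $\lambda$. Gaussian concentration and a union bound give $m\lesssim m_1+\sqrt L\lesssim\sqrt L$.

Let $t_0:=c_0\sqrt{L/N}\le1$. For the deterministic threshold, take $t=t_0$ in Proposition 3.2. For the data-driven threshold, replace $\tau$ by $\tau_+$, which leaves the estimator unchanged, and take $t=c_0m/(2\sqrt N)\asymp t_0$. Then (3.2) gives $\mathbb E\tau_+\lesssim t_0$ and $\mathbb P[\tau_+<t]\le2e^{-Nm^2/8}$, where $Nm^2\gtrsim c_0^2L$.

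In both cases $Nh(t/2)\gtrsim Nt_0^2=c_0^2L$. Proposition 3.2 with $p=1$ therefore yields

$$
\mathbb E\|\widehat{\mathcal C}_\tau-\mathcal C\|\lesssim\lambda^dJ_q\,t_0^{1-q}+N^{-1/2}e^{-c_2c_0^2L}.
$$

If $c_0^2\ge1\vee(2/c_2)$, the last term is at most $t_0\lambda^{2d}\le\lambda^dJ_q\,t_0^{1-q}$. Dividing by $\|\mathcal C\|$ completes the proof. ∎

## 6. Conclusions, Discussion, and Future Directions

This paper has derived the moment bounds of [1] from pointwise tail bounds on the sample covariance function, with a correction for nearly constant fields. The expected supremum enters only through the definition of the threshold. Proposition 3.2 uses nothing about the distribution of the field beyond (3.1), so it also applies to jointly measurable fields with uniformly sub-Gaussian marginals, even when their paths are unbounded. A natural next question is whether the same splitting simplifies the analysis of the spatially varying thresholds in [3].
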